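\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\FI}{\mathfrak I}
\newcommand{\FM}{\mathfrak M}
\newcommand{\FP}{\mathfrak P}
\newcommand{\FW}{\mathfrak W}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\MR}{\mathsf{MR}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
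\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[Minimal generators on del Pezzo surfaces]{Minimal generators for the cohomology ring of the moduli of one-dimensional sheaves on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pi and Shen found a minimal set of generators for the cohomology ring of the moduli space of one-dimensional sheaves on $\BP^2$ with coprime invariants. We treat all del Pezzo surfaces, all ample classes of genus at least two, and all generic polarizations. We prove a sharp bound on the degrees of the generators, and we determine the minimal generators in every degree, apart from a single degree for finitely many classes on surfaces of degree at most four. The number of generators can depend on the polarization. For $\BP^2$ we also remove the coprimality assumption, working with the moduli stack.
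\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview and motivation}
Let $S$ be a complex del Pezzo surface with canonical class $K$ and Picard number $\rho$, and let $\beta$ be an ample class of arithmetic genus $g\geq2$. Fix an integer $\chi$ and a polarization $L$, and put
\[
\theta=\frac{\chi}{L\cdot\beta}\,L\in\Pic(S)_\BQ .
\]
Unless we say otherwise, $(L,\chi)$ is \emph{generic}: $\theta\cdot D\notin\BZ$ whenever $D$ and $\beta-D$ are nonzero and effective. This holds for example if $\gcd(L\cdot\beta,\chi)=1$. It implies that $(\beta,\chi)$ is primitive and that semistable sheaves with these invariants are stable. The moduli space $M$ of $L$-stable one-dimensional sheaves $F$ with $c_1(F)=\beta$ and $\chi(F)=\chi$ is then a fine moduli space, nonsingular and projective of dimension $\beta^2+1$; see \cite{HL,MS}. Its rational Chow ring $A^*(M)$ equals its rational cohomology ring \cite{Mar}. As in \cite{PS}, we write $R^k(M)$ for the subalgebra generated by $A^{\leq k}(M)$.

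For plane curves of degree $d$, Pi and Shen \cite{PS} proved that $A^*(M)$ is minimally generated by $3d-7$ tautological classes of degrees at most $d-2$, which satisfy no relation in those degrees. Yuan \cite{Y2} showed that the first relations have degree $d$. Kononov, Lim, Moreira and Pi \cite[Theorem 4.14]{KLMP} generated the cohomology of the moduli stack by $3d$ classes for every $\chi$, without claiming minimality. On an arbitrary del Pezzo surface, Pi, Shen, Si and Zhang \cite{PSSZ} proved that the tautological classes are free in an asymptotic range, which ends before the codimension of the non-integral curves in $|\beta|$. To our knowledge, a minimal set of generators and a sharp bound on their degrees were not known in this generality.

The answer is governed by the integer
\[
m=\min\{D\cdot D'\;:\;\beta=D+D',\ \ D,D'\text{ nef and nonzero}\},
\]
which is $d-1$ for plane curves of degree $d$. In its shortest form our result reads as follows.

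\begin{thm}\label{thm0}
We have $R^m(M)=A^*(M)$. If $m\geq2$, then $R^{m-2}(M)\subsetneqq R^{m-1}(M)$.
\end{thm}

So the largest degree of a minimal generator is $m-1$ or $m$. The first value occurs on $\BP^2$ and the second on $\BP^1\times\BP^1$.

\subsection{Tautological classes}
Let $\sK=K(S)\otimes\BQ$, a vector space of dimension $\rho+2$, and let $\BF$ be a universal family. For $\alpha\in\sK$ put
\[
V(\alpha)=-\RHom(\alpha,\BF)\in K(M)_\BQ,\qquad c_k(\alpha)=c_k(V(\alpha))\in A^k(M),
\]
where $\RHom$ is taken along $S$. These classes generate $A^*(M)$ by Beauville \cite{Beau}. For $k\geq2$ we therefore have a linear surjection
\[
\sK\longrightarrow A^k(M)\big/\big(A^k(M)\cap R^{k-1}(M)\big),\qquad\alpha\mapsto c_k(\alpha),
\]
independent of $\BF$. Let $\Lambda_k$ be its kernel. A basis of $A^1(M)$, together with the classes $c_k(\alpha)$ for $k\geq 2$ and $\alpha$ running through a basis of $\sK/\Lambda_k$, is a minimal set of generators. The problem is thus to compute $\Lambda_k$.

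For a $(-1)$-curve $E$, let $G_E$ be the line bundle on $E$ with $\chi(G_E)=\lceil\theta\cdot E\rceil$. For a divisor class $D$ put $w_D=-K\cdot D$. We call $D$ \emph{critical} if $D$ and $\beta-D$ are nef, $D\cdot(\beta-D)=m$, and $p_a(D)<p_a(\beta-D)$. In degree $m$ we need the condition
\begin{equation}\label{star}
K^2\geq5\quad\text{or}\quad g\geq12,\tag{$*$}
\end{equation}
which excludes finitely many classes on each surface of degree at most four. Under \eqref{star}, a critical class is a conic class, a line class, or, only when $K^2\leq2$, a class of genus one. Each of the $w_D$ integers $\chi'$ with $\theta\cdot D<\chi'<\theta\cdot D+w_D$ gives a class $\nu(D,\chi')\in\sK$. For conic and line classes it is
\[
\nu(D,\chi')=\binom{a}{D^2+1}[\CO(\lambda)]-\binom{a-m}{D^2+1}[\CO(\lambda-D)],\qquad a=\chi-(\lambda-D)\cdot\beta,
\]
for an explicit divisor $\lambda$ with $\lambda\cdot D=\chi'-1$. The general definition is in Section \ref{sec:produce}.

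\begin{thm}\label{thm1}
Let $k\geq2$.
\begin{enumerate}
\item[(a)] If $k>m$, then $\Lambda_k=\sK$.
\item[(b)] If $k<m$, then $\Lambda_k$ is spanned by the classes $[G_E]$ with $E\cdot\beta<k$.
\item[(c)] If \eqref{star} holds, then $\Lambda_m$ is spanned by the classes $[G_E]$ with $E\cdot\beta<m$ and the classes $\nu(D,\chi')$ with $D$ critical.
\end{enumerate}
\end{thm}

The classes $[G_E]$ have rank zero, so Theorem \ref{thm0} follows from (a) and (b). The freeness statements of \cite{PS,Y2} become the following criterion.

\begin{thm}\label{thm2}
Suppose that $k<m$, or that $k=m$ and \eqref{star} holds. Modulo $q^{k+1}$,
\[
\sum_i b_{2i}(M)q^i\equiv\frac{1-q}{\prod_{i\geq1}(1-q^i)^{\rho+2}}\prod_E\prod_{i>E\cdot\beta}(1-q^i)\;-\;q^m\sum_{D\ \mathrm{critical}}w_D .
\]
If $k\geq2$, a minimal set of generators has no relation in degrees $\leq k$ if and only if the classes listed for $\Lambda_k$ in Theorem \ref{thm1} are linearly independent.
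\end{thm}

The proofs have three ingredients. (i) We produce relations from vanishing Chern classes. This is the method of \cite{PS}, developed in \cite{KLMP} under the name of generalized Mumford relations. (ii) For one well-chosen $(L,\chi)$ we show that there are no other relations in degrees $\leq m$. As in \cite{Y2,PSSZ} we compare $M$ with a Hilbert scheme of points. To get past the $(-1)$-curves, we first modify the Hilbert scheme by the wall-crossings of Nakajima and Yoshioka \cite{NY}, performed along all these curves although they may meet. (iii) We pass to all $(L,\chi)$ by degenerating the ideal of relations and using the $\chi$-independence theorem \cite{MS,Y1}. That generalized Mumford relations should explain the first unstable Betti numbers is discussed, for $\BP^2$, in Moreira's appendix to \cite{GW}.

\subsection{Dependence on $\chi$ and $L$}
The Betti numbers of $M$ depend only on $\beta$, and by \cite{PS} so does the number of generators when $S=\BP^2$. The latter fails on other surfaces. On a cubic surface with $(\beta,\chi)=(-nK,n+1)$ and $n\geq4$, the minimal number of generators is $11n-3$ for some polarizations and $10n-2$ for the others; see Section \ref{sec:examples}. On the plane a dependence appears when $\chi$ is not coprime to $d$.

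\begin{thm}\label{thm3}
Let $d\geq4$ and let $\chi$ be any integer. A minimal set of generators for the rational cohomology ring of the stack $\FM_{d,\chi}$ of semistable sheaves on $\BP^2$ consists of three classes in each algebraic degree $1,\dots,d-2$, together with
\begin{enumerate}
\item[(a)] no further class, if $d\nmid2\chi$;
\item[(b)] one class of degree $d-1$, if $d\mid2\chi$ and $d\nmid\chi$;
\item[(c)] two classes in each of the degrees $d-1$ and $d$, if $d\mid\chi$.
\end{enumerate}
\end{thm}

\section{Curve classes and tautological classes}

\subsection{Decompositions of $\beta$}
We use the following standard facts. An irreducible curve on $S$ is nef or a $(-1)$-curve. Two $(-1)$-curves satisfy $E\cdot E'\leq3$, with equality only if $E+E'=-2K$. A nef class $D\neq0$ has
\[
\dim|D|=D^2+1-p_a(D)=w_D-1+p_a(D),
\]
and its general member is nonsingular and irreducible unless $D$ is a proper multiple of a conic class. Put
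\[
w=w_\beta,\qquad N=\dim|\beta|=g+w-1,\qquad\omega=\beta+K.
\]
The class $\omega$ has $g\geq 2$ sections and is nonnegative on $(-1)$-curves, so it is nef and nonzero. We have $w_\omega=w-K^2$ and $2g-2=\omega^2+w_\omega$.

Let $D$ be nef. If $S\neq\BP^1\times\BP^1$, choose a contraction to $\BP^2$ for which $D=dH-\sum m_iE_i$ has $d$ minimal and $m_1\geq m_2\geq\cdots$. Then $d\geq m_1+m_2+m_3$, so $D$ is a sum of copies of the classes
\begin{equation}\label{fund}
f=H-E_1,\quad H,\quad 2H-E_1-E_2,\quad 3H-E_1-\cdots-E_j\ \ (j\geq3).
\end{equation}
For any contraction, we call these \emph{conic}, \emph{line}, \emph{quadric} and \emph{elliptic} classes respectively, and we call all of them \emph{fundamental}. On $\BP^1\times\BP^1$, a nef class is a sum of copies of one ruling $f$, which is a conic class, and of the quadric class $(1,1)$. In particular, a nonzero nef class of square at most one is a multiple of a conic class, a line class, or $-K$ with $K^2=1$.

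Let $\Delta\subset|\beta|$ be the union of the closed subsets $|D|+|D'|$ over all decompositions $\beta=D+D'$ into nonzero nef classes. Such a subset has codimension $D\cdot D'$, so $\Delta$ has codimension $m$. We call a decomposition \emph{minimal} if $D\cdot D'=m$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] A curve $C_1+C_2+C_3\in|\beta|$, with $C_1,C_2$ nef and nonzero and $C_3\geq0$, lies in $\Delta$.
\item[(b)] We have $1\leq m\leq w-K^2$, and $f\cdot\beta\geq m$ for every conic class $f$.
\item[(c)] If $E\cdot E'>0$, then $(E+E')\cdot\beta\geq m-1+E\cdot E'$.
\item[(d)] If $D=-K$, or $D$ is a conic class or a $(-1)$-curve with $D\cdot\beta\leq w$, then $\theta\cdot D\notin\BZ$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Ample divisors are numerically connected. So if $C_3\neq0$, one of its components $\Gamma$ has $\Gamma\cdot C_i>0$ for $i=1$ or $2$. Then $C_i+\Gamma$ is nef, and we conclude by induction.

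(b) Connectedness gives $m\geq1$, and $\beta=-K+\omega$ gives $m\leq w-K^2$. Restriction to a nonsingular rational curve of class $D$ gives
\begin{equation}\label{h0}
h^0(\beta-D)\geq N-D\cdot\beta .
\end{equation}
If $f\cdot\beta<m$, then $h^0(\beta-f)\geq2$, so a general member of $|\beta-f|$ has a nef component. By (a), $\Delta$ contains $|f|+|\beta-f|$. This has codimension at most $f\cdot\beta<m$, a contradiction.

(c) If $E\cdot E'=1$, then $E+E'$ is a conic class. If $E\cdot E'=2$, then $E+E'+K$ is effective or zero, and $w\geq m+1$. If $E\cdot E'=3$, the left side is $2w$.

(d) The class $\beta-D$ is nonzero and effective, by \eqref{h0} or because it equals $\omega$.
\end{proof}

\begin{lem}\label{lem:genus}
We have $g\geq2m-3$, with equality only if $(m,g)=(3,3)$ or $(4,5)$. If $g\geq12$, then $g\geq2m$.
\end{lem}

\begin{proof}
For $m\leq3$ use $g\geq 2$ and $2g-2\geq w_\omega\geq m$. Let $m\geq4$. Write $\beta=D_1+\cdots+D_s$ as in \eqref{fund}, with $s_0$ summands of genus zero; here $s\geq2$. Then $m\leq f\cdot\beta\leq2s-s_0$, and the inequality $m\leq 2s-s_0$ holds on $\BP^2$ as well. Also
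\[
2g-2=-2s_0+\sum_iD_i\cdot(\beta-D_i)\geq sm-2s_0 .
\]
Hence $4g-4\geq m^2+s_0(m-4)\geq m^2$, which gives both claims.
\end{proof}

\begin{lem}\label{lem:critical}
\begin{enumerate}
\item[(a)] Every minimal decomposition contains a conic, line or elliptic class.
\item[(b)] Suppose that $S\neq\BP^2$ and $f\cdot\beta>m$ for all conic classes $f$. Then $m=w-K^2$, and either $K^2\leq2$, or $K^2=3$ and $\beta=-2K$.
\item[(c)] Assume \eqref{star}. Every minimal decomposition contains a critical class $D$, which is a conic class, a line class, or an elliptic class with $D^2\leq2$. In the last case $g\geq m+2$, and $D^2\leq D\cdot D'<m$ for all critical classes $D'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\beta=D+D'$ be minimal. Suppose that $D$ is not fundamental, and split its expression in the classes \eqref{fund} into two nonzero parts $D_1,D_2$. Minimality gives $D_1\cdot D_2\geq D_i\cdot D'$ for $i=1,2$, so $2D_1\cdot D_2\geq m$. Thus $D$ is not a multiple of $f$, so $D_1^2+D_2^2>0$ and $D^2>m$. By the Hodge index theorem this cannot hold for both $D$ and $D'$. If a quadric class $f_1+f_2$ occurred, then $m+2=(f_1+f_2)\cdot\beta\geq2m$. This would give $(f_1+f_2)\cdot\omega=m-2\leq0$, which is impossible for a nef and big class.

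We record two facts about an elliptic class $D=-K+\sum E_i$ occurring in a minimal decomposition. Put $e=D^2$. First, $m=w-K^2+\sum(E_i\cdot\beta-1)$. By Lemma \ref{lem:basic}(b) and the Hodge index theorem,
\begin{equation}\label{ell}
E_i\cdot\beta=1,\qquad m=w_\omega=D\cdot\omega,\qquad\omega^2\leq m^2/e.
\end{equation}
Second, on a del Pezzo surface of degree $e\in\{3,4,5,6\}$, twice the anticanonical class is a sum of $e$ conic classes. Hence
\begin{equation}\label{ell2}
2(m+e)\geq e\cdot\min_f\,(f\cdot\beta)\qquad\text{if }e\geq3 .
\end{equation}

(b) If a line class $H$ occurred, then $(H-E_1)\cdot\beta\leq m$. So an elliptic class occurs, $m=w-K^2$, and we may take $D=-K$. Suppose $e=K^2\geq3$. Then \eqref{ell2} gives $m\leq e/(e-2)$. If $\omega$ were a line class or a multiple of a conic class, some conic class would have $f\cdot\beta=f\cdot\omega+2\leq w_\omega=m$. Therefore $2\leq\omega^2\leq m^2/e$, which forces $e=m=3$. By parity $\omega^2=3$, and equality in the Hodge index theorem gives $\omega=-K$.

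(c) We have $g=p_a(D)+p_a(\beta-D)+m-1$, and $g\geq m$ by Lemma \ref{lem:genus}. So a conic or line class in a minimal decomposition is critical. Let $D$ be elliptic. If $K^2\geq5$, then $m\leq3$ by \eqref{ell2}, so $(\beta-D)^2\leq m^2/e<2$ and $\beta-D$ is a conic or line class. Suppose instead that $g\geq12$. Then $g\geq2m$, so $g\geq m+2$ and $D$ is critical. By \eqref{ell} we have $m^2/e+m\geq22$, so $m\geq5$. It also follows that $e\leq2$, since $e\geq3$ would give $m\leq6$ by \eqref{ell2}. Thus $D$ is $-K$, or $-K+E$ with $E\cdot\beta=1$. For critical $D'$ we get $w_{D'}\leq D\cdot D'\leq w_{D'}+1\leq4$. If $w_{D'}=1$, then $D'=-K$ and $D\cdot D'=e$; otherwise $D\cdot D'\geq2\geq e$.
\end{proof}

The proof of (a) also shows that both classes in a minimal decomposition contain nonsingular irreducible curves.

\subsection{Slopes}
For a one-dimensional sheaf $G$ put
\[
\mu(G)=\frac{\chi(G)-\theta\cdot c_1(G)}{-K\cdot c_1(G)},
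\]
so that $\mu(G\otimes K)=\mu(G)-1$. Let $v\in\sK$ be the class of the sheaves in $M$. It has slope $0$, and for sheaves of class $v$, $\mu$-semistability is the same as $L$-semistability. Recall that $\chi(G,G')=-c_1(G)\cdot c_1(G')$ for one-dimensional sheaves.

\begin{lem}\label{lem:stable}
If $G$ is $\mu$-stable, then $c_1(G)$ is nef or $G$ is a line bundle on a $(-1)$-curve. The Harder--Narasimhan factors of a pure sheaf of class $jE$ have the form $\CO_E(a)^{\oplus i}$, and such sheaves form a stack of dimension at most $-j(j+1)/2$.
\end{lem}

\begin{proof}
Suppose $E\cdot c_1(G)<0$, and choose $a$ with $\mu(G)\leq\mu(\CO_E(a))<\mu(G)+1$. Serre duality gives $\Ext^2(\CO_E(a),G)=0$. As $\chi(\CO_E(a),G)>0$, there is a nonzero map $\CO_E(a)\to G$, and it is an isomorphism by stability. The second claim follows because $\CO_E(a)$ is rigid. The Harder--Narasimhan stratum with multiplicities $i_1,i_2,\dots$ has dimension $-\sum_{s\leq t}i_si_t\leq-j(j+1)/2$.
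\end{proof}

\subsection{The ideal of relations}
Chow groups of quotient stacks are those of \cite{EG,Kr}, with rational coefficients. We write $V\langle u\rangle$ for the twist of $V$ by a line bundle with first Chern class $u$.

Let $\BD$ be the polynomial ring on symbols $\ch_k(\alpha)$ of degree $k\geq1$, linear in $\alpha\in\sK$. Define $c_k(\alpha)\in\BD^k$ by Newton's identities. Any family of sheaves on $S$ gives a homomorphism from $\BD$ to the Chow ring of its base, by $c_k(\alpha)\mapsto c_k(V(\alpha))$. Modulo products, each element of $\BD^k$ equals $c_k(\alpha)$ for a unique $\alpha$, which we call its \emph{linear part}.

We rely on two known theorems.

\begin{thm}[\cite{Beau,Mar}]\label{thm:gen}
For $M$ and for the Hilbert schemes $S^{[n]}$, the Chow ring is isomorphic to the cohomology ring, and it is generated by the classes $c_k(\alpha)$ of any universal family.
\end{thm}

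\begin{thm}[{\cite[Theorem 0.4 and Remark 0.2]{MS}, \cite{Y1}}]\label{thm:chi}
The Betti numbers of $M$ do not depend on the generic pair $(L,\chi)$.
\end{thm}

Let $\FM$ be the stack of semistable sheaves of class $v$, and let $\CR$ be the kernel of $\BD\to A^*(\FM)$. Choose an integral class $\alpha_0$ with $\rk V(\alpha_0)=1$, and normalize $\BF$ so that $\det V(\alpha_0)$ is trivial on $M$. Then $\FM=M\times B\BG_m$ and
\[
\BD/\CR=A^*(\FM)=A^*(M)[u],\qquad u=c_1(\alpha_0).
\]
So for $k\geq2$, the space $\Lambda_k$ consists of the linear parts of the elements of $\CR^k$. For $S=\BP^2$ and arbitrary $\chi$, we still have $\BD/\CR=A^*(\FM)=H^*(\FM,\BQ)$ by \cite{KLMP}, and we take this description as the definition of $\Lambda_k$.

\section{Tautological relations}

\subsection{Overview}
In this section we construct relations, compute their linear parts, and prove Theorem \ref{thm1}(a). We then show that the relations attached to critical classes are independent. It is convenient to work dually, with
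\[
\Lambda_k^\perp=\{\gamma\in\sK:\chi(\alpha,\gamma)=0\text{ for all }\alpha\in\Lambda_k\}.
\]

\subsection{Producing relations}\label{sec:produce}
A \emph{test family} of type $(D,\chi')$ is a flat family $\BG$, over a nonsingular projective base $B$, of $\mu$-semistable sheaves $G$ with $c_1(G)=D$ and $\chi(G)=\chi'$, where
\begin{equation}\label{window}
\theta\cdot D<\chi'<\theta\cdot D+w_D .
\end{equation}
This condition says that $0<\mu(G)<1$. For $F\in\FM$, stability and Serre duality then give $\Hom(G,F)=\Ext^2(G,F)=0$. Hence $-\RHom(\BG,\BF)$ is a vector bundle of rank $D\cdot\beta$ on $B\times\FM$. The Grothendieck--Riemann--Roch formula lifts its Chern classes to elements $c_\ell(\BG)\in H^*(B)\otimes\BD$. For $\ell>D\cdot\beta$, all their K\"unneth coefficients lie in $\CR$.

For $\gamma\in\sK$ put $\hat\gamma=-\RHom(\BG,\gamma)\in K(B)_\BQ$ and
\[
\sigma_k(\gamma)=c(\hat v)\cdot\sum_{j\geq0}(-1)^j\,k(k+1)\cdots(k+j-1)\,\ch_j(\hat\gamma)\in H^*(B).
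\]

\begin{lem}\label{lem:linear}
If $\gamma\in\Lambda_k^\perp$, then the component of $\sigma_k(\gamma)$ in $H^{2j}(B)$ vanishes for all $j>D\cdot\beta-k$.
\end{lem}

\begin{proof}
Consider the graded homomorphism $\BD\to\BQ[\epsilon]/(\epsilon^2)$, with $\deg\epsilon=k$, given by $c_k(\alpha)\mapsto-\chi(\alpha,\gamma)\epsilon$. It kills $\CR$ exactly when $\gamma\in\Lambda_k^\perp$. It sends the Chern character of $-\RHom(\BG,\BF)$ to $\ch(\hat v)+\frac{(-1)^{k-1}}{(k-1)!}\epsilon\ch(\hat\gamma)$. Since $c=\exp\sum_{s\geq1}(-1)^{s-1}(s-1)!\ch_s$, it sends $c(\BG)$ to $c(\hat v)+\epsilon\,\sigma_k(\gamma)$.
\end{proof}

We use three kinds of test families.

\smallskip
\emph{$(-1)$-curves.} If $E\cdot\beta\leq w$, then $G_E$ is a test family over a point, by Lemma \ref{lem:basic}(d). So $c_k(G_E)\in\CR$ for $k>E\cdot\beta$. For such $k$, every $\gamma\in\Lambda_k^\perp$ satisfies
\begin{equation}\label{Econd}
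c_1(\gamma)\cdot E=\rk(\gamma)\,(\chi(G_E)-1).
\end{equation}
Let $J\subset\CR$ be the ideal generated by the $c_\ell(G_E)$ with $E\cdot\beta<\ell\leq m$.

\smallskip
\emph{Conic and line classes.} Let $D$ be such a class, and let $\chi'$ satisfy \eqref{window}. Let $\theta'\in\theta+\BQ K$ be determined by $\theta'\cdot D=\chi'$. Contract disjoint $(-1)$-curves $E_i$ with $E_i\cdot D=0$ so as to reach a $\BP^1$-bundle or $\BP^2$. Every $C\in|D|$ is then a nonsingular rational curve with some of the $E_i$ attached. Choose $\lambda\in\Pic(S)$ with
\[
\lambda\cdot D=\chi'-1,\qquad\lambda\cdot E_i=\lfloor\theta'\cdot E_i\rfloor .
\]
Every connected subcurve $\Gamma\subset C$ satisfies $\lambda\cdot\Gamma+1\geq\theta'\cdot\Gamma$. So the sheaves $\CO_C(\lambda)$ are $\mu$-semistable, and they form a test family over $B=|D|$. With $h$ the hyperplane class and $a=\chi-(\lambda-D)\cdot\beta$, we find
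\[
\sigma_k(\gamma)=\chi(\CO(\lambda-D),\gamma)(1+h)^{a-k}-\chi(\CO(\lambda),\gamma)(1+h)^a .
\]
Thus, for $0\leq j\leq\dim|D|$ and $j>D\cdot\beta-k$,
\begin{equation}\label{rational}
\binom aj[\CO(\lambda)]-\binom{a-k}j[\CO(\lambda-D)]\in\Lambda_k .
\end{equation}

\smallskip
\emph{Elliptic classes with $D^2\leq2$.} Define $\theta'$ as above, and perturb it generically, keeping $\theta'\cdot D=\chi'$. Let $B$ parametrize the sheaves of type $(D,\chi')$ whose nonzero proper subsheaves $G'$ satisfy $\chi(G')<\theta'\cdot c_1(G')$. After tensoring by a sufficiently ample line bundle, this is stability for a generic polarization. So $B$ is a nonsingular projective fine moduli space, and a universal sheaf is a test family.

\smallskip
In the last two cases $\dim B=D^2+1$, and each line bundle of Euler characteristic $\chi'$ on a nonsingular member of $|D|$ occurs exactly once in $\BG$. Assume \eqref{star}. For critical $D$ and $\chi'$ as in \eqref{window}, fix such a family and put
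\[
\MR(D,\chi')=\int_Bc_{D\cdot\beta+1}(\BG)\in\CR^m .
\]
We define $\nu(D,\chi')$ to be its linear part. Equivalently, $-\chi(\nu(D,\chi'),\gamma)=\int_B\sigma_m(\gamma)$ for all $\gamma$. For conic and line classes this is the formula in the introduction.

\subsection{Explicit computations}\label{sec:compute}
Let $k>m$ and $\gamma\in\Lambda_k^\perp$. We show that $\gamma=0$. By Lemma \ref{lem:critical}(b), the following steps cover all cases.

\subsubsection*{Step 1: The plane}
Let $\beta=dH$, and apply \eqref{rational} with $D=H$. If $k>d$, the cases $j=0,1$ show that $\Lambda_k$ contains $[\CO(\lambda)]$ and $[\CO(\lambda-H)]$. If $k=d$, the cases $j=1,2$ have determinant $\frac12da(a-d)$, with $a\equiv\chi$ modulo $d$. They give the same conclusion when $d\nmid\chi$. At least two consecutive values of $\lambda$ are available, so $\Lambda_k=\sK$. This step does not use genericity.

\subsubsection*{Step 2: A conic class with $f\cdot\beta<k$ and $f\cdot\beta\leq w$}
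By Lemma \ref{lem:basic}(d) there are two values of $\chi'$, and so two divisors $\lambda_1,\lambda_2$ with $(\lambda_2-\lambda_1)\cdot f=1$. By \eqref{rational} with $j=0,1$, the space $\Lambda_k$ contains $[\CO(\lambda_i)]$ and $[\CO(\lambda_i-f)]$. It therefore contains the class $\pt$ of a point, so $\rk\gamma=0$. Now $c_1(\gamma)$ is orthogonal to $f$, to $\lambda_2-\lambda_1$, and by \eqref{Econd} to the components of the singular conics. These classes span $\Pic(S)_\BQ$, so $c_1(\gamma)=0$. Finally $\chi(\CO(\lambda_1),\gamma)=0$ gives $\gamma=0$.

\subsubsection*{Step 3: The class $-2K$ on a cubic surface}
Here $m=3$ and $f\cdot\beta=4$, so only $k=4$ remains. For any conic class with $f\cdot\beta=k$, the case $j=1$ of \eqref{rational} reads
\begin{equation}\label{conic}
k\,\chi(\CO(\lambda),\gamma)=(\chi-\lambda\cdot\beta)\big(\rk(\gamma)(1-\lambda\cdot f)+c_1(\gamma)\cdot f\big).
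\end{equation}
Condition \eqref{Econd} holds for all $27$ lines. If $\rk\gamma=0$, it gives $c_1(\gamma)=0$, and then \eqref{conic} gives $\gamma=0$. Otherwise scale $\gamma$ to have rank one, so that $c_1(\gamma)$ is integral. Subtracting the equations \eqref{conic} for $\lambda_1$ and $\lambda_2$ shows that $\chi$ is even. This contradicts the primitivity of $(\beta,\chi)$.

\subsubsection*{Step 4: $K^2\leq2$ and $k\geq w$}
Take a general pencil in $|-K|$, and let $p$ be a base point. All members are integral. Let $\pi:\widetilde S\to S$ be the blow-up of the base points, and let $E_p$ be the section over $p$ of the resulting elliptic fibration. The torsion-free sheaves of rank one and Euler characteristic $\chi'$ on the fibers form a test family over a surface $B_p\simeq\widetilde S$. By \cite{Br}, the functor $\Phi=\RHom(\BG,-):D^b(\widetilde S)\to D^b(B_p)$ is an equivalence. As $\hat\gamma=-\Phi(\pi^!\gamma)$, the map $\gamma\mapsto\hat\gamma$ preserves the Euler form. The object $\ell=\Phi(\CO_{E_p}(-1))[1]$ is a line bundle, and
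\begin{equation}\label{perp}
\chi(\ell,\hat\gamma)=0\ \text{ for all }\gamma\in\sK,\qquad\chi(\hat v,\ell)=0 .
\end{equation}
Write $c_i=c_i(\hat v)$ and $\ch(\hat\gamma)=(r,\xi,\eta)$. The class $\hat v$ has rank $w$ and $\chi(\hat v,\hat v)=-\beta^2$. By Riemann--Roch its discriminant is
\[
\delta:=2wc_2-(w-1)c_1^2=w^2+\beta^2 .
\]
Moreover $\sigma_k(\gamma)=(1+c_1+c_2)(r-k\xi+k(k+1)\eta)$.

If $k>w$, Lemma \ref{lem:linear} gives $\ch(\hat\gamma)=0$, so $\gamma=0$. If $k=w$, it gives
\[
rc_1=w\xi,\qquad rc_2-w\xi c_1+w(w+1)\eta=0 .
\]
If $\gamma\neq0$, then $r\neq0$, and we may take $r=w$. The equations then say that $\hat\gamma-\hat v$ is $\frac{\delta}{2(w+1)}$ times the class of a point. This contradicts \eqref{perp}.

For use in the next step, put $\langle\gamma,v\rangle=\frac12(\chi(\gamma,v)+\chi(v,\gamma))$. Riemann--Roch on $B_p$ gives $\langle\gamma,v\rangle=rw+r\ch_2(\hat v)+w\eta-\xi c_1$. Hence, for any $\gamma\in\sK$,
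\begin{equation}\label{pencil}
\int_{B_p}\sigma_{w-1}(\gamma)=(w-1)\langle\gamma,v\rangle+\frac r2(\beta^2-w^2+2w),\qquad r=-\chi(G,\gamma).
\end{equation}

\subsubsection*{Step 5: $K^2=2$ and $k=w-1$}
We may assume that $m=w-2$ and that $f\cdot\beta>m$ for all conic classes. By \eqref{ell} and parity, $w\geq4$, and $w=4$ only for $\beta=-2K$. By Lemma \ref{lem:linear}, the expression \eqref{pencil} vanishes for both values of $\chi'$, and the two values of $r$ differ by $\rk\gamma$.

If $w>4$, then $\beta^2\leq w^2/2<w^2-2w$, so $\rk\gamma=0$. If $\beta=-2K$, we get $\langle\gamma,v\rangle=0$. Were $\rk\gamma=1$, then $c_1(\gamma)$ would be integral by \eqref{Econd}, and $\langle\gamma,v\rangle=\chi-c_1(\gamma)\cdot\beta-2$ would be odd. So again $\rk\gamma=0$.

The $(-1)$-curves form $28$ pairs with sum $-K$. Those with $E\cdot\beta=1$ are pairwise disjoint under our assumptions, so there are at most seven of them. Hence \eqref{Econd} applies to at least one member of every pair, and to both members of some pair. It follows that $c_1(\gamma)$ is orthogonal to $K$, and then to all $(-1)$-curves. It remains to exclude $\gamma=\pt$.

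Use the three-dimensional test family $B$ for $D=-K$. The sheaves whose support contains the general point $p$ form the nonsingular divisor $i:B_p\hookrightarrow B$. Its normal class is the fiber class $h$, and $h^2=0$ on $B_p$. We have $\hat\gamma=i_*\ell'$, where $\ell'$ is the line bundle with fibers $\Ext^1(G,\CO_p)$. On a general fiber of $B_p$, both $\ell$ and $\ell'$ are dual to $\BG|_p$. All fibers are irreducible, so $c_1(\ell')-c_1(\ell)\in\BZ h$. By Grothendieck--Riemann--Roch, $\ch(\hat\gamma)=i_*\exp(y)$ with $y=c_1(\ell')-h/2$. Therefore
\[
\sigma_k(\gamma)=-k\;i_*\big((1+c_1+c_2)(1+y)^{-w}\big).
\]
Put $\zeta=c_1-wy$. By \eqref{perp} and Riemann--Roch, $\hat v\otimes\ell^{-1}$ has fiber degree zero and $\ch_2=-w$. Hence $\zeta^2=\delta-2w^2=\beta^2-w^2$.

By Lemma \ref{lem:linear}, $\sigma_k(\gamma)$ vanishes in $H^4(B)$ and in $H^6(B)$. The first vanishing says $i_*\zeta=0$. It gives $\zeta c_1=0$, because $c_1$ is restricted from $B$. The second then gives
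\[
0=c_2-wc_1y+\binom{w+1}2y^2=\frac{\delta+(w+1)\zeta^2}{2w}=\frac{(w+2)\beta^2-w^3}{2w}.
\]
This is impossible, as $\beta^2\leq w^2/2$ and $w>2$. Theorem \ref{thm1}(a) is proved. \qed

\subsection{Independence in degree $m$}
Assume \eqref{star}. For critical $D$ and $\chi'\in\BZ$, let $v_1\in\sK$ be the class of rank zero and type $(D,\chi')$. Define a ring homomorphism
\[
\phi_{D,\chi'}:\BD\to\BQ,\qquad c_i(\alpha)\mapsto\binom{-\chi(\alpha,v_1)}{i}.
\]
Let $F_1,F_2$ be sheaves of classes $v_1,v-v_1$. On the family $F_1\langle u\rangle\oplus F_2$ over $B\BG_m$, an element $x\in\BD^i$ takes the value $\phi_{D,\chi'}(x)u^i$.

Let $\widehat J\supset J$ be the ideal generated by all $c_\ell(\CO_E(a))$ with $a\in\BZ$ and $\ell>E\cdot\beta$. Since $0\leq E\cdot D\leq E\cdot\beta$, every $\phi_{D,\chi'}$ kills $\widehat J$.

\begin{prop}\label{prop:indep}
The relations $\MR(D,\chi')$ are linearly independent modulo $J$.
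\end{prop}

\begin{proof}
We show that the matrix with entries $\phi_{D',\chi''}(\MR(D,\chi'))$ is triangular with nonzero diagonal, where both pairs satisfy \eqref{window}. Take $F_1,F_2$ to be line bundles on nonsingular irreducible curves $C_1\in|D'|$ and $C_2\in|\beta-D'|$. Put $V_i=-\RHom(\BG,F_i)$. The entry is the coefficient of $u^m$ in
\[
\int_Bc_{D\cdot\beta+1}(V_1\langle u\rangle+V_2).
\]
By Lemma \ref{lem:critical}(c), the genus of $C_2$ exceeds $p_a(D)$. So $C_2$ is not contained in a member of $|D|$, and $V_2$ is a vector bundle. The entry vanishes if $V_1$ is a vector bundle too. This is the case if $D\neq D'$ and $w_D\leq w_{D'}$, since $C_1$ is then not contained in a member of $|D|$. It is also the case if $D=D'$ and $\chi''<\chi'$, since $\chi'-w_D<\chi''<\chi'$ forces $\Hom(G,F_1)=\Ext^2(G,F_1)=0$.

On the diagonal, $V_1$ has rank $\dim B-1$, and the entry is $(-1)^m\int_Bc_{\dim B}(V_1)$. Here $\Ext^2(G,F_1)$ always vanishes, and $\Hom(G,F_1)\neq0$ at exactly one point of $B$. By the Porteous formula the integral is nonzero.
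\end{proof}

\section{Freeness and further discussions}

\subsection{Sheaves of rank one}
Let $\mathbf b=(b_E)$ assign an element of $\BZ_{\geq1}\cup\{\infty\}$ to each $(-1)$-curve. Let $\FI_n(\mathbf b)$ be the stack of sheaves $I$ with $\ch(I)=(1,0,-n)$ such that:
\begin{enumerate}
\item[(i)] the torsion $T\subset I$ is zero, or pure of dimension one and supported on a disjoint union of $(-1)$-curves $E$ with $b_E<\infty$;
\item[(ii)] $\Hom(\CO_E(-b_E),I)=\Hom(I,\CO_E(-b_E-1))=0$ whenever $b_E<\infty$.
\end{enumerate}
These conditions are open. For (i), note that torsion subsheaves specialize to torsion subsheaves, and that a divisor supported on disjoint $(-1)$-curves does not move. When only one $b_E$ is finite, these are the sheaves studied in \cite{NY}.

By (ii), $V(\CO_E(-b_E))$ is a vector bundle of rank $b_E$. So the map $\BD\to A^*(\FI_n(\mathbf b))$ kills the ideal $J(\mathbf b)$ generated by the $c_\ell(\CO_E(-b_E))$ with $\ell>b_E$. Let $\widehat J(\mathbf b)$ be generated by the $c_\ell(\CO_E(a))$ with $a\in\BZ$ and $\ell>b_E$. We write $\sP(-)$ for the Hilbert series of a graded ring or of the Chow ring of a stack, and we put $\Pi_b=\prod_{i>b}(1-q^i)$.

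\begin{prop}\label{prop:rankone}
Assume that $n\geq2k$ and that
\begin{equation}\label{hyp}
b_E+b_{E'}\geq k-1+E\cdot E'\quad\text{whenever }E\cdot E'>0 .
\end{equation}
Then the following hold in degrees $\leq k$.
\begin{enumerate}
\item[(a)] $A^*(\FI_n(\mathbf b))=\BD/J(\mathbf b)$.
\item[(b)] $\sP(\FI_n(\mathbf b))=\sP(\BD)\prod_E\Pi_{b_E}$.
\item[(c)] An element of $\BD$ that vanishes on the torsion-free locus of $\FI_n(\mathbf b)$ lies in $\widehat J(\mathbf b)$.
\end{enumerate}
\end{prop}

We shall lower one $b_E$ at a time. Fix $E$ with $b=b_E<\infty$, and put $G=\CO_E(-b-1)$. Let $\mathbf b^+$ and $\mathbf b^\infty$ be obtained by changing $b_E$ to $b+1$ and to $\infty$. Let $\FW$ be defined like $\FI_n(\mathbf b)$, with condition (ii) for $E$ relaxed to
\[
\Hom(G(1),I)=\Hom(I,G(-1))=0 .
\]
Then $\FI_n(\mathbf b^+)$ and $\FI_n(\mathbf b)$ are the open substacks of $\FW$ on which $\Hom(G,I)$ and $\Hom(I,G)$ vanish, respectively.

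The punctual Hilbert scheme of length $i$ has dimension $i-1$ \cite{Bri}. It follows that for any curve $C\subset S$,
\begin{equation}\label{briancon}
\operatorname{codim}\{Z\in S^{[n]}:\operatorname{length}(Z\cap C)\geq j\}\geq j .
\end{equation}

\begin{lem}\label{lem:dim}
The stacks $\FI_n(\mathbf b)$ and $\FW$ are of finite type and smooth of dimension $2n-1$. In either of them, consider the locus where $c_1(T)=\sum j_iE_i$ and $\Hom(I,\CO_{E_0}(-a-1))\neq0$, for a $(-1)$-curve $E_0$ different from the $E_i$. Its codimension is at least
\[
a+1+\sum_ij_i\,(b_{E_i}+2-E_i\cdot E_0),
\]
and each term of the sum is nonnegative.
\end{lem}

\begin{proof}
Put $\tau=\sum j_i(j_i+1)/2$. By Lemma \ref{lem:stable}, $T$ is filtered by sheaves $\CO_{E_i}(s)$ with $s\leq-b_{E_i}-1$. We have $I/T=I_Z(-c_1(T))$, where $Z$ has length
\begin{equation}\label{length}
n'=n+\chi(T)-\tau\geq0,\qquad\text{and}\qquad\chi(T)\leq-\sum j_ib_{E_i}.
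\end{equation}
This gives boundedness. The image of a map $I\to I\otimes K$ is torsion. Its Harder--Narasimhan factors on a curve $E_i$ have degree $\geq-b_{E_i}-1$, as it is a quotient of $I$, and degree $\leq-b_{E_i}-2$, as it is a subsheaf of $I\otimes K$. So the map is zero. Hence $\Ext^2(I,I)=0$, which gives smoothness.

We have $\Ext^2(I/T,T)=0$, so the extensions of $I/T$ by $T$ form a stack of dimension $-\chi(I/T,T)=\sum j_i^2-\chi(T)$. The choices of $T$ and of $I/T$ contribute at most $-\tau$ and $2n'-1$. The locus with given $c_1(T)$ and $\chi(T)$ therefore has codimension at least
\[
3\tau-\sum j_i^2-\chi(T)\geq\sum j_i(b_{E_i}+2).
\]
The condition on $E_0$ says that $\operatorname{length}(Z\cap E_0)\geq a+1-c_1(T)\cdot E_0$. Now apply \eqref{briancon}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rankone}]
If all $b_E$ are infinite, the stack is $S^{[n]}\times B\BG_m$. The map from $\BD$ is then surjective by Theorem \ref{thm:gen}. It is bijective in degrees $\leq n/2$ by G\"ottsche's formula \cite{Go}
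\[
\sum_n\sP(S^{[n]})t^n=\prod_{i\geq1}(1-q^{i-1}t^i)^{-1}(1-q^it^i)^{-\rho}(1-q^{i+1}t^i)^{-1}.
\]
By \eqref{length}, any value $b_E>2n$ defines the same stack as $b_E=\infty$. We may thus use induction on $k$ and descending induction on $\mathbf b$. We assume the proposition for $\mathbf b^+$, for $\mathbf b^\infty$, and for all smaller $k$.

\subsubsection*{Step 1: Two stratifications of $\FW$}
The complexes $\RHom(G,I)$ and $\RHom(I,G)$ on $\FW$ are represented by maps of vector bundles $U^0\to U^1$. The number $r=\rk U^1-\rk U^0$ is $b+1$ in the first case and $b$ in the second. In either case let $Z_j\subset\FW$ be the locus where the kernel has dimension $j$. Using Lemma \ref{lem:stable} and $\Ext^1(G,G)=0$, evaluation gives for $I\in Z_j$ a canonical exact sequence
\[
0\to G^{\oplus j}\to I\to I'\to0\qquad\text{or}\qquad0\to I'\to I\to G^{\oplus j}\to0,
\]
with $\Hom(G,I')=0$ or $\Hom(I',G)=0$, respectively.

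Let $j\geq1$. Outside a locus of codimension $>k$ in $\FW$, a sheaf $I\in Z_j$ has no torsion along the curves $E'\neq E$ meeting $E$. In the first case this holds everywhere, by (i). In the second case, torsion along $E'$ excludes torsion along $E$. Lemma \ref{lem:dim} and \eqref{hyp} then bound the codimension below by $b+b_{E'}+3-E\cdot E'>k$. We discard this locus.

Put
\[
n'=n-jb-j(j+1)/2,\qquad k'=k-j(r+j).
\]
Let $\mathbf b'$ take the value $r+j$ on $E$, the value $\infty$ on the other curves meeting $E$, and the values of $\mathbf b$ elsewhere. Then $I'(jE)\in\FI_{n'}(\mathbf b')$. The relevant $\Ext^2$ between $G$ and such $I'$ vanishes, so all extensions of the above form make up a vector bundle stack over $B\mathrm{GL}_j\times\FI_{n'}(\mathbf b')$. It has dimension $2n-1-j(r+j)$, and $Z_j$ is open in it. If $k'<0$, we may ignore $Z_j$.

Suppose $k'\geq0$. An extension belongs to $Z_j$ as soon as $\Hom(I',\CO_{E'}(-b_{E'}-1))=0$ for all $E'\neq E$ meeting $E$ with $b_{E'}<\infty$. From \eqref{hyp} and $E\cdot E'\leq3$ we get
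\begin{equation}\label{far}
b_{E'}-j\,E\cdot E'\geq k-j(b+j)\geq k'.
\end{equation}
By Lemma \ref{lem:dim} applied to $I'(jE)$, the vanishing therefore fails only in codimension $>k'$. Since $n'\geq2k'$, the induction hypothesis gives, in degrees $\leq k'$,
\begin{equation}\label{stratum}
A^*(Z_j)=A^*(B\mathrm{GL}_j)\otimes\BD/J(\mathbf b').
\end{equation}
In these degrees $A^*(Z_j)$ is thus generated by $\BD$, acting through $I$, and by the Chern classes of the kernel bundle.

\subsubsection*{Step 2: Chow groups}
For $i\leq k$ the sequence
\[
0\to A^{i-j(r+j)}(Z_j)\to A^i(Z_{\leq j})\to A^i(Z_{<j})\to0
\]
is exact, by the argument of Atiyah and Bott \cite{AB}. Indeed, on split extensions the normal bundle is $\Ext^1(G^{\oplus j},I')$ or $\Ext^1(I',G^{\oplus j})$. The center of $\mathrm{GL}_j$ acts on it with nonzero weight, so its Euler class is not a zero divisor.

Let $\varpi:\mathrm{Gr}(j,U^0)\to\FW$ be the Grassmann bundle, with tautological subbundle $\mathcal S$. For a Schur polynomial $s_\kappa$, the push-forward formula of \cite[\S14.2]{Ful} reads
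\[
\varpi_*\big(s_\kappa(\mathcal S^\vee)\eu(\mathcal S^\vee\otimes U^1)\big)=\det\big(c_{r+j+\kappa_s-s+t}(U^1-U^0)\big)_{1\leq s,t\leq j}.
\]
On $Z_{\leq j}$, the left side is a positive multiple of the push-forward from $Z_j$ of $s_\kappa$ of the dual kernel bundle. The first row of the determinant consists of classes $c_\ell$ with $\ell>r$. By induction on $j$ we conclude:
\begin{itemize}
\item[($\dagger$)] in degrees $\leq k$, the kernel of $A^*(\FW)\to A^*(Z_0)$ is the image of the ideal of $\BD$ generated by the $c_\ell(U^1-U^0)$ with $\ell>r$.
\end{itemize}
Here $U^1-U^0$ is $V(G)$ in the first case. By Serre duality it is the dual of $V(\CO_E(-b))$ in the second.

\subsubsection*{Step 3: Counting}
Put $\sP'=\sP(\BD)\prod_{E'\neq E}\Pi_{b_{E'}}$. By Step 2, \eqref{far} and \eqref{stratum}, we have modulo $q^{k+1}$
\[
\sP(\FW)-\sP(Z_0)\equiv\sP'\sum_{j\geq1}\frac{q^{j(r+j)}\,\Pi_{r+j}}{(1-q)\cdots(1-q^j)}=\sP'\cdot(1-\Pi_r).
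\]
The last equality is the Durfee rectangle identity.

In the first stratification $Z_0=\FI_n(\mathbf b^+)$. So $\sP(\FW)\equiv\sP'$, and by ($\dagger$) the map $\BD\to A^*(\FW)$ is onto in degrees $\leq k$. It factors through $\BD/J(\mathbf b^\infty)$, whose Hilbert series is also $\sP'$ in these degrees. Hence $A^*(\FW)=\BD/J(\mathbf b^\infty)$ in degrees $\leq k$. In the second stratification $Z_0=\FI_n(\mathbf b)$. Now ($\dagger$) gives (a), and the count gives (b).

Finally, suppose that $x\in\BD$ vanishes on the torsion-free locus of $\FI_n(\mathbf b)$. On the torsion-free locus of $\FI_n(\mathbf b^+)$, it is then the restriction of a class supported on $\FW\setminus\FI_n(\mathbf b)$. By ($\dagger$) this class comes from $\widehat J(\mathbf b)$. So (c) follows from (c) for $\mathbf b^+$.
\end{proof}

\subsection{From rank one to rank zero}
In the next proposition $(L,\chi)$ need not be generic.

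\begin{prop}\label{prop:special}
Let $1\leq k\leq m$. Assume that $k\leq\chi\leq N-2k$, and that $0<\theta\cdot E<1$ for all $(-1)$-curves $E$.
\begin{enumerate}
\item[(a)] If $k<m$, then $\CR^k=J^k$.
\item[(b)] Let $k=m$ and assume \eqref{star}. Assume also that $0<\theta\cdot D<w_D$ and $\theta\cdot D\notin\BZ$ for all critical $D$. Then $\dim\CR^m/J^m\leq\sum_{D\ \mathrm{critical}}w_D$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $n=N-\chi$, $b_E=E\cdot\beta$ and $\FI=\FI_n(\mathbf b)$. Proposition \ref{prop:rankone} applies, by Lemma \ref{lem:basic}(c). We now map $\BD$ to $A^*(\FI)$ using the family $I(\beta)$. Since $G_E=\CO_E$, the kernel is $J$ in degrees $\leq k$, and the ideal in Proposition \ref{prop:rankone}(c) becomes $\widehat J$.

\subsubsection*{Step 1: Pairs}
Let $X$ be the stack of pairs $(I,s)$ with $I\in\FI$ and $0\neq s\in H^0(I(\beta))$. The sheaf $T(\beta)$ has no sections, so $s$ is injective. Its cokernel $F$ has class $v$. It is pure, since $\Ext^1(\CO_p,\CO)=0$ for every point $p$. Condition (ii) and $\Ext^1(\CO_E,\CO)=0$ give
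\begin{equation}\label{Hom}
\Hom(\CO_E,F)=\Hom(F,\CO_E(-1))=0\quad\text{for all }E.
\end{equation}
The families $F$ and $I(\beta)$ define the same tautological classes on $X$.

The support of $F$ defines a map $X\to|\beta|$. We claim that its fibers have dimension at most $n$. Fix $C\in|\beta|$ and use the notation of \eqref{length}. The pair $(I/T,s)$ is determined by $Z\subset C-c_1(T)$, which depends on at most $n'$ parameters by \eqref{briancon}. Let $F'$ be its cokernel. Then $(I,s)$ is recovered by pull-back from the extension $F$ of $F'$ by $T(\beta)$. The group $\Ext^2(F',T(\beta))$ is a quotient of $H^1(T(\beta))$, which has dimension $-\chi(T(\beta))$. So this part of the fiber has dimension at most
\[
n'-\tau+c_1(T)\cdot(\beta-c_1(T))-\chi(T(\beta))=n-\sum j_i\leq n .
\]

Represent $R\Gamma(I(\beta))$ by a map of vector bundles $U^0\to U^1$ on $\FI$, so that $\rk U^0-\rk U^1=\chi+1$. Then $X$ is the zero locus of a section of $U^1$ on the complement of the zero section in $U^0$. By the claim it has the expected dimension $N+n$, so its class there is $\eu(U^1)$. We deduce:
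\begin{itemize}
\item[($\ddagger$)] if $x\in\BD^k$ and $x\cap[X]=0$, then $x\in J$.
\end{itemize}
Indeed, $x\cdot\eu(U^1)$ is then a multiple of $\eu(U^0)$ in $A^*(\FI)$. It vanishes for degree reasons, as $k\leq\chi$. The scalar automorphisms act with weight one on $U^1$ and on the determinant of $I$ at a point. So $\FI$ is a product with $B\BG_m$, and $\eu(U^1)$ is a monic polynomial in the generator of $A^*(B\BG_m)$. Hence $x=0$ in $A^*(\FI)$.

\subsubsection*{Step 2: Proof of (a)}
Let $F$ be an unstable pure sheaf of class $v$ satisfying \eqref{Hom}. Refine its Harder--Narasimhan filtration to one with stable factors. The first factor has $\mu>0$ and the last has $\mu<0$. By \eqref{Hom}, neither is a line bundle on a $(-1)$-curve. By Lemmas \ref{lem:stable} and \ref{lem:basic}(a), the support of $F$ lies in $\Delta$. Therefore $X$ maps to $\FM$ outside a closed subset of codimension at least $m$. If $k<m$ and $x\in\CR^k$, it follows that $x\cap[X]=0$, and ($\ddagger$) applies.

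\subsubsection*{Step 3: The strata of codimension $m$}
Let $x\in\CR^m$ satisfy $\phi_{D,\chi'}(x)=0$ for all critical $D$ and all $0\leq\chi'<w_D$. To prove (b) it suffices to show that $x\in J$.

Remove from $|\beta|$ a closed subset of codimension $>m$, so that each remaining curve of $\Delta$ is $C_1+C_2$, with $C_1\in|D|$ and $C_2\in|\beta-D|$ nonsingular and irreducible and $D$ critical. Let $\FP$ be the stack of pure sheaves of class $v$ that satisfy \eqref{Hom} and are supported on the remaining curves. It is smooth, because each of its sheaves is semistable or has reduced support, and so has $\Hom(F,F\otimes K)=0$. The stack $X$ maps to $\FP$ outside codimension $>m$.

The unstable locus of $\FP$ is the disjoint union of Harder--Narasimhan strata $Y_{D,\chi'}$, for $\chi'\in\BZ$. The factors are line bundles $F_1$ on $C_1$ and $F_2$ on $C_2$, with $\chi(F_1)=\chi'$. The sheaf $F_1$ is the subsheaf if $\chi'>\theta\cdot D$, and the quotient otherwise. Each stratum is smooth and irreducible of codimension $m$. Specialization can only move $\chi'$ farther from $\theta\cdot D$, on the same side.

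Suppose that $Y=Y_{D,\chi'}$ is closed in an open union of strata, and that $x$ vanishes on its complement there. Then $x=a[Y]$ for some $a\in\BQ$. Restricting to $F_1\langle u\rangle\oplus F_2$ gives $\phi_{D,\chi'}(x)=\pm a$. Adding strata in order of increasing $|\chi'-\theta\cdot D|$, we see that $x$ vanishes on the open substack $\FP'\subset\FP$ formed by the semistable locus and the $Y_{D,\chi'}$ with $0\leq\chi'<w_D$.

We prove in Step 4 that $\phi_{D,\chi'}(x)=0$ for all $\chi'\in\BZ$. The same argument then shows that $x$ vanishes on every open substack of $\FP$ of finite type. So $x\cap[X]=0$, and $x\in J$ by ($\ddagger$).

\subsubsection*{Step 4: The remaining strata}
Write the torsion-free locus of $\FI$ as $\mathcal U\times B\BG_m$, with $\mathcal U\subset S^{[n]}$ open. Its Chow ring is $A^*(\mathcal U)[h]$. Over it, $X$ is the relative Hilbert scheme $\{Z\subset C\}\subset|\beta|\times \mathcal U$, and $h$ becomes the hyperplane class of $|\beta|$.

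Suppose that $(C_1+C_2,Z)$ maps to $Y_{D,\chi'}$. If $\chi'<0$, then $F_1=\CO_{C_1}(\beta)(-Z\cap C_1)$, so
\[
\operatorname{length}(Z\cap C_1)\geq D\cdot\beta+2-p_a(D)=m+1+\dim|D|.
\]
By \eqref{briancon}, such $Z$ lie in a closed subset of $\mathcal U$ of codimension $>m$, which we remove. If $\chi'\geq w_D$, then the preimage of $F_1$ in $I_Z(\beta)$ is $I_Z(\beta)\cap\CO(\beta-C_2)$, a subsheaf of $\CO(D)$. Hence $\chi'\leq\dim|D|=w_D-1+p_a(D)$. This forces $D$ to be elliptic and $Z\subset C_2$.

The relative Hilbert scheme $\{Z\subset C_2\}\subset|\beta-D|\times S^{[n]}$ is the zero locus of a section of the twisted tautological bundle $(\beta-D)^{[n]}\otimes\CO(1)$. By \eqref{briancon}, it has the expected dimension and all its components dominate $|\beta-D|$. It is therefore irreducible. Since $x$ vanishes on $\FP'$, the class $x\cap[X]$ is, over $\mathcal U$, a linear combination of the push-forwards of $|D|\times\{Z\subset C_2\}$, for the elliptic critical classes $D$.

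Push this identity forward to $|\beta|\times \mathcal U$, and put $e=D^2=\dim|D|$. For $j\leq N-m$, the map $|D|\times|\beta-D|\to|\beta|$ sends the $j$-th power of the second hyperplane class to $\binom{N-m-j}{e}h^{m+j}$. We obtain constants $a_D$ with
\[
x\cdot\sum_ic_i(\beta^{[n]})h^{n-i}=\sum_Da_D\sum_i\binom{\chi-m+i}{e}c_i((\beta-D)^{[n]})h^{m+n-i}.
\]
As $m+n\leq N$, this is an identity in $A^*(\mathcal U)[h]$. Hence $x=\sum a_Dy_D$ in this ring, where $y_D$ is the polynomial part of the Laurent series
\[
\frac{\sum_i\binom{\chi-m+i}{e}c_i((\beta-D)^{[n]})\,h^{m-i}}{\sum_ic_i(\beta^{[n]})\,h^{-i}}.
\]

We lift $y_D$ to $\BD$. Put $W_\lambda=R\Gamma(I(\beta-\lambda))=\chi(\CO(-\lambda))-V(\CO(\lambda))$. The ranks of $W_0$ and $W_D$ are $\chi+1$ and $\chi+1-m-e$. For a class $W$ of rank $r\geq 0$, the class $c_r(W\langle h\rangle)$ is the polynomial part of $\sum c_i(W)h^{r-i}$. Expanding in a formal variable $z$, we find
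\[
y_D=\text{the coefficient of $z^e$ in }c_{m+e}\big(W_0-W_D\langle-z\rangle\big),
\]
and the right side defines an element of $\BD^m$. By Proposition \ref{prop:rankone}(c), we have $x-\sum a_Dy_D\in\widehat J$.

It remains to check that $\phi_{D',\chi'}(y_D)=0$ for all critical $D'$ and all $\chi'$. On $F_1\langle u\rangle\oplus F_2$, the class $W_0-W_D\langle-z\rangle$ becomes $W'\langle u\rangle+W''$. Here $W'$ has rank $D\cdot D'$, and the Chern classes of $W'$ and $W''$ are polynomials in $z$. The total Chern class is
\[
c(W'')\sum_jc_j(W')(1+u)^{D\cdot D'-j}.
\]
By Lemma \ref{lem:critical}(c), we have $0\leq D\cdot D'-j<m$ for $0\leq j\leq e$. So the coefficient of $z^eu^m$ is zero, as required.
\end{proof}

\subsection{Freeness}
We now prove Theorem \ref{thm1}(b), (c) and Theorem \ref{thm2}. Let $1\leq k<m$, or let $k=m$ and assume \eqref{star}.

\begin{lem}\label{lem:choice}
There is a generic pair $(L_0,\chi_0)$ satisfying the assumptions of Proposition \ref{prop:special}.
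\end{lem}

\begin{proof}
Let $p$ be the divisibility of $\beta$; it divides $w$. We look for an integer $t\geq1$, coprime to $p$, with
\[
w-t\geq k,\qquad g-1+t\geq2k .
\]
Given $t$, put $\chi_0=w-t$. Then $(\beta,\chi_0)$ is primitive and $0<\chi_0<w$. A general polarization $L_0$ close to the ray of $-K$ has the required properties.

If $g\geq2k$, take $t=1$. Otherwise $g\leq11$ by Lemma \ref{lem:genus}. Adjunction gives $g\geq(p-1)(p-2)/2$, so $p\leq6$. If $k=m$, then $K^2\geq5$ and $w\geq m+5$. As $g\geq2m-3$, one of $t=4,5$ works.

If $k<m$, then $k=m-1$ and $(m,g)$ is $(3,3)$ or $(4,5)$, so $p\leq4$. For odd $p$ take $t=2$. For even $p$ take $t=3$, which works unless $w=m+1$. In that case $w=4$, $K^2=1$ and $\beta^2=8$. The ample class $\beta/2$ then has genus one and differs from $-K$. So $\beta/2+K$ is a nonzero effective class orthogonal to $\beta$, which is absurd.
\end{proof}

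Let $\CR_0$ and $J_0$ be the ideals for $(L_0,\chi_0)$. We claim that $\dim J^k\geq\dim J_0^k$. Write $[G_E]=[\CO_E]+n_E\,\pt$. All the classes $[\CO_E]$ lie in the hyperplane $\{\alpha:\chi(\alpha\otimes K)=0\}$, which does not contain $\pt$. For $t\in\BQ^*$, consider the automorphism of $\sK$ that fixes this hyperplane and multiplies $\pt$ by $t$. The induced automorphism of $\BD$ carries $J$ to the ideal generated by the classes
\[
c_\ell([\CO_E]+t\,n_E\,\pt),\qquad E\cdot\beta<\ell\leq m .
\]
At $t=0$ these classes generate $J_0$. The claim follows from the semicontinuity of rank.

Put $\varepsilon=0$ if $k<m$, and $\varepsilon=\sum_{D\ \mathrm{critical}}w_D$ if $k=m$. Theorem \ref{thm:chi}, Proposition \ref{prop:special}, the claim and Proposition \ref{prop:indep} give, in this order,
\[
\dim\CR^k=\dim\CR_0^k\leq\dim J_0^k+\varepsilon\leq\dim J^k+\varepsilon\leq\dim\CR^k .
\]
So equality holds throughout. Thus $\CR^k=J^k$ for $k<m$, and under \eqref{star}
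\[
\CR^m=J^m\oplus\bigoplus_{D,\chi'}\BQ\cdot\MR(D,\chi').
\]
Taking linear parts proves Theorem \ref{thm1}(b) and (c).

The equality $\dim\CR^k=\dim J_0^k+\varepsilon$ and Proposition \ref{prop:rankone}(a), (b) give the formula of Theorem \ref{thm2}. Let $l_i$ be the number of classes listed for $\Lambda_i$ in Theorem \ref{thm1}. Modulo $q^{k+1}$, the formula reads
\[
\sP(M)\equiv(1-q)^{-\rho-1}\prod_{i=2}^k(1-q^i)^{l_i-\rho-2}.
\]
The polynomial ring on a minimal set of generators has the same series with $\dim\Lambda_i$ in place of $l_i$. The two agree modulo $q^{k+1}$ exactly when $l_i=\dim\Lambda_i$ for all $i\leq k$. Since the lists increase with $i$, this proves Theorem \ref{thm2}. \qed

\subsection{The plane without coprimality}
We prove Theorem \ref{thm3}. Here $m=d-1$, $J=0$, and $H$ is the only critical class. Twisting by $\CO(1)$ and duality \cite{Mai} allow us to assume $d\leq\chi\leq3d/2$. Then $m\leq\chi\leq N-2m$, so Proposition \ref{prop:special}(a) gives $\CR^k=0$ for $k\leq d-2$. By Step 1 of Section \ref{sec:compute}, we have $\Lambda_k=\sK$ for $k>d$, and also for $k=d$ if $d\nmid\chi$.

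Suppose $d\nmid\chi$. The proof of Proposition \ref{prop:indep} does not use genericity. Together with Proposition \ref{prop:special}(b), it shows that $\CR^{d-1}$ is spanned by the three relations $\MR(H,\chi')$. Twist so that $0<\chi<d$. Their linear parts are
\[
\binom{a_i}2[\CO(i)]-\binom{a_i-d+1}2[\CO(i-1)],\qquad a_i=\chi+(1-i)d,\quad i=0,1,2 .
\]
The space $\sK$ is spanned by $[\CO(-1)],\dots,[\CO(2)]$, subject to the Koszul relation with coefficients $(-1,3,-3,1)$. These four vectors of $\BQ^4$ have determinant
\[
\pm\tfrac14\,\chi(d-\chi)(d-2\chi)(d-1)(d-2).
\]
Up to a nonzero factor, this is the determinant found in \cite[Section 2.3]{PS}. It proves (a). If $d=2\chi$, the determinant vanishes, but the first three vectors are independent because $\binom{a_i}2\neq0$. So $\dim\Lambda_{d-1}=2$, which proves (b).

Suppose $\chi=0$. Apply \eqref{rational} with $\lambda=0$, so that $a=d$, and with $(k,j)=(d-1,2)$ and $(d,1)$. It shows that $[\CO]$ lies in $\Lambda_{d-1}$ and in $\Lambda_d$. Conversely, consider the semistable family $\bigoplus_{i=1}^d\CO_{C_i}(-1)\langle u_i\rangle$, where each line $C_i$ moves in a pencil with point class $h_i$. On it $V(\CO)=0$, while $V(\CO(-1))$ and $V(\CO(1))$ have Chern characters $-\sum\exp(u_i)$ and $\sum\exp(u_i-h_i)$. The power sums $\sum_iu_i^k$ and $\sum_iu_i^{k-1}h_i$, for $k\geq1$, satisfy no relation in degrees $\leq d$. Hence $\CR^{\leq d}$ lies in the ideal generated by the $c_k(\CO)$. So $\Lambda_{d-1}=\Lambda_d=\BQ[\CO]$, which proves (c). \qed

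\subsection{Numerical data and further discussions}\label{sec:examples}
The table lists the minimal number of generators of $A^*(M)$ in some families, together with the largest degree of a minimal generator.

\begin{center}
\medskip
\begin{tabular}{||c c c c c||}
\hline
$S$ & $\beta$ & $m$ & generators & top degree\\
\hline\hline
$\BP^2$ & $dH$, $d\geq4$ & $d-1$ & $3d-7$ & $d-2$\\
\hline
$\BP^1\times\BP^1$ & $(a,b)$, $2\leq a<b$ & $a$ & $4a-3$ & $a$\\
\hline
$\BP^1\times\BP^1$ & $(a,a)$, $a\geq3$ & $a$ & $4a-4$ & $a$\\
\hline
$K^2=3$ & $-nK$, $n\geq4$ & $2n$ & $11n-3$ or $10n-2$ & $2n-1$\\
\hline
$K^2=1$ & $-nK$, $n\geq6$ & $n-1$ & $11n-13$ & $n-1$\\
\hline
\end{tabular}
\medskip
\end{center}

On $\BP^1\times\BP^1$, each critical ruling gives two independent classes $\nu$, and they satisfy $\chi(\nu,v)=0$. When $a=b$ both rulings are critical, and the four classes span the hyperplane $\chi(-,v)=0$. In the last row $-K$ is the only critical class, and \eqref{pencil} gives
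\[
2\nu=(\beta^2-w^2+2w)[G]-(w-1)(v+v\otimes K^{-1})\neq0 .
\]

On the cubic surface there are $9n-1$ generators of degrees at most $n$. There is none of degree $2n$: the argument of Step 3 in Section \ref{sec:compute} would otherwise give $n\mid\chi$. In each degree $n<k<2n$ there are two generators if the function $E\mapsto\lceil\theta\cdot E\rceil$ on the $27$ lines extends linearly to $\Pic(S)$, and one otherwise. Take $\chi=n+1$. If $L$ is close to the ray of $-K$, the function is identically $1$, so it extends. If $L$ is close to the ray of a conic class $-K-E_0$, it equals $2$ on $E_0$ and $1$ on the other lines, so it does not. The two moduli spaces are birational and have the same Betti numbers, but their cohomology rings need different numbers of generators.

One case is left open. We have not determined $\Lambda_m$ when $K^2\leq4$ and $g\leq11$. For some of these classes no $\chi$ satisfies $m\leq\chi\leq N-2m$, and for some a minimal decomposition has two parts of genus one. For all of them, Theorem \ref{thm0} holds and Theorem \ref{thm1} gives the minimal generators in every degree other than $m$.

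\end{document}
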